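# The twist for Kac–Moody Richardson varieties is a Donaldson–Thomas transformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galashin and Lam constructed a twist automorphism of the open Richardson varieties of a semisimple group. They proved that it preserves total positivity and satisfies a Chamber Ansatz. We extend their theorem to all symmetrizable Kac–Moody groups and to non-reduced words. We also prove that the coordinate rings are cluster algebras equal to their upper cluster algebras, and that the twist is their Donaldson–Thomas transformation.

## 1. Introduction

### 1.1. Previous results

The twist of [GL] is defined for finite-dimensional groups. The proof that it preserves positivity uses the longest element $w_0$.

In finite type, open Richardson varieties and braid varieties are now known to be cluster varieties [CGGLSS, GLSB]. Their Donaldson–Thomas (DT) transformation is described in [CGGLSS] by rotating braid words, which again uses $w_0$. See [CGGSSS, Appendix C] for the relation between braid varieties and the maps of [GL]. Serhiyenko and Sherman-Bennett [SSB] conjectured that the twist of [GL] is quasi-cluster. For positroid varieties this is proved in [Pr, CLSW].

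In Kac–Moody type, twists and DT transformations are known for unipotent cells, double Bruhat cells and double Bott–Samelson cells [GLS1, Wi, SW]. These correspond to $v=1$ below. For general $v$, Bao and Ye [BY] proved that the coordinate ring is an *upper* cluster algebra. The cluster algebra property has been known only for finite Weyl groups; see [BGL, §5] and [Bi1]. On the categorical side there are a rigidity theorem [KKOP] and an embedding of a cluster algebra in a Grothendieck ring [Bi2].

### 1.2. The theorem

Let $G$ be the simply connected minimal complex Kac–Moody group of a symmetrizable generalized Cartan matrix. It is generated by the images of homomorphisms $\phi_i:\mathrm{SL}_2\to G$. Let $H$ be the torus generated by the simple coroots $\alpha_i^\vee$, let $B^\pm=HU^\pm$ be the Borel subgroups, and let $W$ be the Weyl group. Write $u_i^\pm(t)$ for the simple root subgroups, and put
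$$\bar s_i=\phi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad B_i(z)=u_i^+(z)\bar s_i=\phi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix}.$$
The lift $\bar c$ of $c\in W$ is defined by any reduced word. Transposition $g\mapsto g^T$ is the anti-automorphism fixing $H$ and exchanging $u_i^\pm(t)$. Put $g^*=(g^T)^{-1}$. On $G_0=U^-HU^+$ write $g=[g]_-[g]_0[g]_+$.

For any word $\beta=(i_1,\dots,i_m)$ and $v\in W$, put
$$M_{a,b}(z)=B_{i_{a+1}}(z_{a+1})\cdots B_{i_b}(z_b),\qquad M=M_{0,m},$$
$$X=X(\beta,v)=\{z\in\mathbb C^m: M(z)\in B^-vB^+\}.$$
Assume $X\ne\emptyset$. Set $l=\ell(v)$, $d=m-l$, $w_k=s_{i_1}\cdots s_{i_k}$ and $w=w_m$.

If $\beta$ is reduced, $z\mapsto M(z)B^+$ identifies $X$ with the open Richardson variety $(B^+wB^+\cap B^-vB^+)/B^+$. General words give the open Richardson varieties in twisted products of flag varieties [BH2].

The open Deodhar torus of $X$ has Marsh–Rietsch coordinates $p_k$, recalled in §3.3. Let $X_{>0}$ be the set where all $p_k>0$. For reduced $\beta$ this is Lusztig's totally positive part [MR, BH1].

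Define the **twist** $\tau$ by
$$M_{0,k}(\tau z)\,U^+=[M(z)\bar v^{-1}]_-^{\,T}\;M_{0,k}(z)^*\,U^+\qquad(0\le k\le m).\tag{1}$$

**Theorem.** *For all $G,\beta,v$ as above:*

**(A)** *$\tau$ is a biregular automorphism of $X$. If $\dim G<\infty$ and $\beta$ is reduced, it is the right twist of [GL].*

**(B)** *$\tau(X_{>0})=X_{>0}$. The parameters $p_k(z)$ are Laurent monomials in chamber minors of $\tau(z)$, by the Chamber Ansatz (10).*

**(C)** *$\mathbb C[X]$ is a locally acyclic cluster algebra of full rank, equal to its upper cluster algebra. The Deodhar torus is a cluster torus, and $X_{>0}$ is the cluster positive part.*

**(D)** *$\tau^*$ is a quasi-cluster automorphism. In every seed, with extended cluster $(x_j)$ and exchange ratios $(\hat y_k)$,*
$$\tau^*x_j=x_j^{-1}F_j(\hat y).\tag{2}$$
*Here $F_j$ is a polynomial with nonnegative integer coefficients and constant term $1$, and $F_j=1$ for frozen $j$. Thus reddening sequences exist, and $\tau$ is the DT transformation.*

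**(E)** *The twist and the cluster structure are invariant under braid moves on $\beta$. For Richardson varieties they depend only on $(v,w)$.*

Frozen variables are inverted. Cluster structures are taken up to rescaling of variables by frozen Laurent monomials, as in [Fr].

The new case is infinite $W$ with arbitrary $v$. There (A) and (B) extend the main theorem of [GL], and (C) and (D) go beyond the upper cluster structure of [BY]. We construct our seeds directly and do not compare them with those of [BY].

From [GLSB] we take the ideas of reading a seed from the boundary of a Deodhar torus and a 2-form, and of inducting at a doubled letter. Our triangular paths are analogues of constructions in [SW, CGGLSS]. The rectangular paths of §3 and the leading-term argument of §6 replace the use of $w_0$.

## 2. Preliminaries

### 2.1. The group

We use the following standard facts [KP, Ku, Wi]. Regularity refers to the ind-group structure of $G$.

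* Each $g\in G$ lies in $U^-nU^+$ for a unique $n=n(g)=\bar c\,h$, with $c\in W$ and $h\in H$. We call $c$ the **type** of $g$.
* Multiplication $U^-\times H\times U^+\to G_0$ is an isomorphism. For each fundamental weight $\varpi_j$, the function $\Delta_j(g)=\varpi_j([g]_0)$ extends regularly to $G$, and $G_0=\{\prod_j\Delta_j\neq0\}$.
* $U^\pm$ is uniquely the product, in either order, of its intersections with $cU^+c^{-1}$ and $cU^-c^{-1}$.
* For a reduced word $(j_1,\dots,j_r)$ of $c$, the map $\zeta\mapsto B_{j_1}(\zeta_1)\cdots B_{j_r}(\zeta_r)\bar c^{-1}$ is an isomorphism from $\mathbb C^r$ to $U_c=U^+\cap cU^-c^{-1}$.
* $U^\pm=u_i^\pm(\mathbb C)\ltimes U_i^\pm$, where $U_i^\pm$ contains the other real root subgroups of $U^\pm$ and is normalized by $\phi_i(\mathrm{SL}_2)$. Let $\psi_i:U^\pm\to\mathbb C$ be the projection.
* If $c\alpha_i=\alpha_j$, then $\bar c\,\phi_i(g)\bar c^{-1}=\phi_j(g)$.

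It follows that the elements of type $c$ form a closed subset of $\bar cG_0$. On this subset $h=[\bar c^{-1}g]_0$, and there is a factorization $g=u_-nu_+$ with regular factors.

Fix a $W$-invariant symmetric form on $\operatorname{Lie}H$ with $(\alpha_i^\vee,\xi)=d_i\langle\alpha_i,\xi\rangle$ and $d_i\in\mathbb Z_{>0}$. It may be degenerate.

For $u\in U^+$ and $a\in H$ we have
$$uB_i(z)\in B_i(z+\psi_i(u))U^+,\qquad aB_i(z)=B_i(\alpha_i(a)z)\,s_i(a).\tag{3}$$
The map $z\mapsto(M_{0,k}(z)B^+)_k$ identifies $\mathbb C^m$ with the galleries of type $\beta$ starting at $B^+$. By (3), left translation of galleries is a regular action of $B^+$ on $\mathbb C^m$.

**Lemma 1.** *$X$ is smooth, irreducible, affine and factorial, of dimension $d$.*

*Proof.* Each element of $\bar vG_0$ factors uniquely and regularly as $ug$, with $u\in U_v$ and $g$ of type $v$. So the action identifies $U_v\times X\cong\mathbb C^l\times X$ with the principal open set $\{\bar v^{-1}M\in G_0\}$ of $\mathbb C^m$. ∎

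**Lemma 2 (steps).** *Let $g=u_-nu_+$ have type $c$, and put $t=z+\psi_i(u_+)$. Then $n'=n(gB_i(z))$ is given by:*

* **down:** *if $cs_i<c$, then $n'=n\bar s_i$;*
* **up:** *if $cs_i>c$ and $t=0$, then $n'=n\bar s_i$;*
* **flat:** *if $cs_i>c$ and $t\ne0$, then $n'=n\alpha_i^\vee(t)$.*

*Proof.* By (3), $n'=n(nB_i(t))$. If $cs_i<c$, then $nu_i^+(t)n^{-1}\in U^-$. The up case is immediate. In the flat case use $nu_i^-(\mathbb C)n^{-1}\subset U^-$ and
$$B_i(t)=u_i^-(1/t)\,\alpha_i^\vee(t)\,u_i^+(-1/t).\qquad∎\tag{4}$$

We call $t$ the **parameter** of a flat step. It is determined by $n$ and $n'$. A step ending at a type $c'$ with $c's_i<c'$ must be up.

The anti-automorphism $\sigma$ fixing $H$ and sending $u_i^\pm(t)$ to $u_i^\mp(-t)$ fixes each $B_i(z)$. It gives the analogue of Lemma 2 for left steps $g\mapsto B_j(z)g$, with $n'=\bar s_jn$ or $n'=\alpha_j^\vee(t)n$.

### 2.2. Cluster algebras

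For a seed $\Sigma=((x_j),(b_{jk}))$, let $\mathcal A(\Sigma)\subset\mathcal U(\Sigma)$ be the cluster and upper cluster algebras. Put $\hat y_k=\prod_jx_j^{b_{jk}}$ and $b^+=\max(b,0)$. Cluster monomials may have negative frozen exponents. We use three known results.

**(K1)** [FZ] Mutation at $k$ gives $\hat y'_k=\hat y_k^{-1}$ and $\hat y_j'=\hat y_j\hat y_k^{\,b_{kj}^+}(1+\hat y_k)^{-b_{kj}}$ for $j\neq k$.

**(K2)** [Mu, Prop. 3.1] Let $\Sigma^\dagger$ be obtained by freezing some variables, with product $f$. Then
$$\mathcal A(\Sigma^\dagger)\subset\mathcal A(\Sigma)[1/f]\subset\mathcal U(\Sigma)[1/f]\subset\mathcal U(\Sigma^\dagger).$$

**(K3)** [FZ, NZ, GHKK] Suppose $(b_{jk})$ has full column rank, a condition invariant under mutation. Each cluster monomial is uniquely $x^gF(\hat y)$, where $F$ is a polynomial with nonnegative integer coefficients and constant term $1$. Mutating the reference seed at $k$ changes $g$ to
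$$g'_k=-g_k,\qquad g_j'=g_j+b_{jk}^+g_k-b_{jk}\min(g_k,0)\quad(j\ne k).$$
Frozen rows are covered by completing $(b_{jk})$ to a square skew-symmetrizable matrix.

## 3. Tori from paths

### 3.1. Paths

Fix a reduced word $(j_1,\dots,j_l)$ of $v$, and put $P_{a,b}=(\bar s_{j_1}\cdots\bar s_{j_a})^{-1}M_{0,b}$. Then $P_{a-1,b}=B_{j_a}(0)P_{a,b}$.

A **path** is a sequence of $G$-valued functions on $X$, called vertices, in which each step lowers $a$ or raises $b$ by one. There are two kinds.

* A **triangular** path consists of functions $M_{a,b}$ and goes from some $M_{a,a}=1$ to $M$.
* A **rectangular** path consists of functions $P_{a,b}$ and goes from $P_{l,0}=\bar v^{-1}$ to $P_{0,m}=M$.

Each vertex has a generic type, attained on a dense open subset of $X$. Let $T_\pi$ be the open set where all vertices of $\pi$ have their generic types. Each step is up, down or flat throughout $T_\pi$.

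**Proposition 3.** *There are $d$ flat steps, and their parameters give an isomorphism $T_\pi\cong(\mathbb C^*)^d$. A triangular path has no down steps.*

*Proof.* We first give every step its own free variable. For a triangular path this is already so; put $r=0$ and $\tilde X=X$. For a rectangular path put $r=l$ and
$$\tilde P_{a,b}(\zeta,z)=B_{j_{a+1}}(\zeta_{a+1})\cdots B_{j_l}(\zeta_l)\,\bar v^{-1}M_{0,b}(z).$$
Let $\tilde X\subset\mathbb C^{l+m}$ be the set where $\tilde P_{0,m}$ has type $v$, and let $u=\tilde P_{0,0}\in U_v$. The map $(\zeta,z)\mapsto(\zeta,u\cdot z)$ is an isomorphism $\tilde X\cong\mathbb C^r\times X$. Since $B_{j_1}(\zeta_1)\cdots B_{j_a}(\zeta_a)\in\bar s_{j_1}\cdots\bar s_{j_a}U^-$, we have
$$n(\tilde P_{a,b}(\zeta,z))=n(P_{a,b}(u\cdot z)).$$

In both cases, then, $\mathbb C^r\times T_\pi$ is the subset of $\mathbb C^{m+r}$ defined by prescribing all types along the path. Replace successively each new variable by its translate $t$ from Lemma 2. This gives
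$$\mathbb C^r\times T_\pi\cong(\mathbb C^*)^f\times\mathbb C^e,$$
where $f$ and $e$ count flat and down steps.

There are $e+l-r$ up steps and $m+r$ steps in all, so $f+2e=d+2r$. Comparing dimensions gives $f+e=d+r$. Hence $e=r$ and $f=d$.

The displayed isomorphism lies over $(\mathbb C^*)^d$. So the fibres of $T_\pi\to(\mathbb C^*)^d$ are single points, and the zero section provides a regular inverse. ∎

Let $\Lambda_\pi$ be the group of Laurent monomials in the parameters.

### 3.2. Changing the path

Write $\partial f=df/f$. At a vertex with $n=\bar ch$, let $\theta=h^{-1}dh$, a 1-form with values in $\operatorname{Lie}H$. Define
$$\omega_\pi=\sum_{\text{right flat}}\partial t\wedge(\alpha_i^\vee,\theta)-\sum_{\text{left flat}}\partial t\wedge(\alpha_j^\vee,c\theta).$$
Here $t$ is the parameter of the step, $i$ or $j$ is its letter, and $c,\theta$ are taken before the step. A non-flat right step preserves $c\theta$, and a non-flat left step preserves $\theta$.

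Call $\pi,\pi'$ **adjacent** if they differ only in one square, with $\pi$ containing $g,\ gB_i,\ B_jgB_i$ and $\pi'$ containing $g,\ B_jg,\ B_jgB_i$. Let $O\subset X$ be the open set where their common vertices have generic types. Write $n=n(g)=\bar ch$ and $\kappa=\alpha_i(h)^{-1}$.

By Lemma 2, $\kappa$ is $\pm$ a monomial in the earlier parameters. For triangular paths the sign is $+$, since they start at $1$ and have no down steps.

**Lemma 4.** *We have $\omega_\pi=\omega_{\pi'}$, and one of the following holds.*

1. *$T_\pi=T_{\pi'}$. For triangular paths also $\Lambda_\pi=\Lambda_{\pi'}$.*
2. *$O$ is affine and $\mathbb C[O]=S[\xi,\eta]/(\xi\eta-D-\kappa)$, where $S$ is the Laurent ring in $D$ and the parameters outside the square. The parameters in the square are $\eta,D/\eta$ on $\pi$ and $\xi,D/\xi$ on $\pi'$. Inside $O$, $T_\pi=\{\eta\ne0\}$ and $T_{\pi'}=\{\xi\ne0\}$.*

*Proof.* Work on $\tilde X$. The four corners have the same invariants $n(\cdot)$ as
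$$n,\qquad nB_i(\eta),\qquad B_j(\xi)n,\qquad B_j(\xi)nB_i(\eta),$$
where $\xi,\eta$ are translates of the two free variables of the square.

*Case $c\alpha_i\ne\pm\alpha_j$.* The left unipotent factor of $nB_i(\eta)$ found in Lemma 2 lies in the root subgroup of $c\alpha_i$ or $-c\alpha_i$, hence in $U_j^-$. Also $c^{-1}\alpha_j$ and $s_ic^{-1}\alpha_j$ have the same sign. So the two left steps have the same kind and parameter. By symmetry, so do the two right steps.

The elements $c,s_jc,cs_i,s_jcs_i$ are distinct, so the last type determines both middle types. This gives (1). If both steps are flat, the cross term in either form is $(\alpha_j^\vee,c\alpha_i^\vee)\,\partial\eta\wedge\partial\xi$. All other terms agree directly.

*Case $c\alpha_i=-\alpha_j$.* Both first steps are down. So the paths are rectangular and $T_\pi=T_{\pi'}=O$. The second steps are both up or both flat.

If they are flat, with parameters $t$ on $\pi$ and $t'$ on $\pi'$, then $\alpha_j^\vee(t)n\bar s_i=\bar s_jn\alpha_i^\vee(t')$. Since $\bar c\bar s_i=\bar s_j\bar c$ and $s_i(h)=h\alpha_i^\vee(\kappa)$, this gives $t'=\kappa t$. The contributions $-d_i\partial t\wedge\partial\kappa$ and $-d_i\partial t'\wedge\partial\kappa$ agree.

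*Case $c\alpha_i=\alpha_j$.* Here $B_j(\xi)nB_i(\eta)=\bar c\,\phi_i(Q)h$, where
$$Q=\begin{pmatrix}\xi&-1\\1&0\end{pmatrix}\begin{pmatrix}\eta&-\kappa^{-1}\\ \kappa&0\end{pmatrix}$$
has upper left entry $D=\xi\eta-\kappa$. The last corner has invariant $n\alpha_i^\vee(D)$ if $D\ne0$, and has type $cs_i$ if $D=0$.

Suppose its generic type is $cs_i$. Then $\xi\eta=\kappa$ on $O$, and each path has a flat step followed by an up step. This gives (1). The contributions $-d_i\partial\eta\wedge\partial\kappa$ and $d_i\partial\xi\wedge\partial\kappa$ agree.

Suppose its generic type is $c$. The only condition on $\xi,\eta$ is then $D\ne0$, so generically all four steps are flat. Being parameters, $\xi$ and $\eta$ descend to $O$. The argument of Proposition 3, with $\{\xi\eta\ne\kappa\}$ in place of two factors $\mathbb C^*$, gives (2). The contributions to $\omega_\pi$ and $\omega_{\pi'}$ are
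$$d_i\big(\partial D\wedge\partial\kappa+2\,\partial\eta\wedge\partial(D/\kappa)\big),\qquad -d_i\big(\partial D\wedge\partial\kappa+2\,\partial\xi\wedge\partial(D/\kappa)\big).$$
Their difference is $2d_i\,\partial(\xi\eta/\kappa)\wedge\partial(D/\kappa)$. It vanishes because $\xi\eta/\kappa=1+D/\kappa$. ∎

Three paths will be used by name:

* the **prefix** path $M_{0,0},\dots,M_{0,m}$;
* the **suffix** path $M_{m,m},\dots,M_{0,m}$;
* the **chiral** path $P_{l,0},\dots,P_{l,m},\dots,P_{0,m}$.

Their tori are $T_{\rm pre}$, $T_{\rm suf}$ and $T_{\rm ch}$. The last $l$ steps of the chiral path are up at every point of $X$, since $P_{l,m}$ has type $1$.

All triangular paths are connected by adjacency and by changes of the initial vertex. All rectangular paths are connected by adjacency. Changing the initial vertex preserves $T_\pi$, $\Lambda_\pi$ and $\omega_\pi$. The rectangular path through $P_{0,0}$ has the same three data as the prefix path. Thus $\omega=\omega_\pi$ is independent of $\pi$.

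We record two isomorphisms.

**Appending.** If $vs_i>v$, forgetting the last coordinate is an isomorphism $X(\beta i,vs_i)\to X(\beta,v)$, because the last step is forced to be up. It preserves the prefix parameters and $\omega$.

**Reversal.** By $\sigma$, reversing the coordinates is an isomorphism $X(\beta,v)\to X(\beta^{\rm op},v^{-1})$. It exchanges prefix and suffix parameters and negates $\omega$.

### 3.3. Marsh–Rietsch parameters

On $T_{\rm pre}$ write $n(M_{0,k})=\bar v_kh_k$. There are no down steps, so $(v_k)$ is the rightmost subexpression for $v$.

Induction using (3) and (4) gives $M_{0,k}\in g_1\cdots g_kh_kU^+$. Here, with $i=i_k$, we have $g_k=\bar s_i$ for an up step. For a flat step with parameter $t$, we have $g_k=u_i^-(p_k)$, where
$$p_k=\frac1{t\,\alpha_i(h_{k-1})}=\frac{(s_i\varpi_i)(h_k)}{\varpi_i(h_{k-1})}.\tag{5}$$
So $T_{\rm pre}$ is the Deodhar torus, and the $p_k$ are the parameters of [MR]. By triangularity they form a basis of $\Lambda_{\rm pre}$.

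## 4. The cluster structure

### 4.1. Charts

Let $Z$ be an irreducible factorial affine variety with a rational 2-form $\omega$. A **chart** is an affine open set $T\subset Z$ with a lattice $\Lambda\subset\mathbb C[T]^\times$ satisfying two conditions:

* $\mathbb C[T]$ is the group algebra of $\Lambda$;
* $\omega$ is an integer combination of forms $\partial\lambda\wedge\partial\lambda'$ with $\lambda,\lambda'\in\Lambda$.

The set $T$ determines the elements of $\Lambda$ up to nonzero scalars.

The complement of $T$ is a union of prime divisors $E_k$. Choose equations $x_k\in\Lambda$ for them; these are the mutable variables. Adding a basis of $\Lambda\cap\mathbb C[Z]^\times$, the frozen variables, gives a basis $(x_j)$ of $\Lambda$. Let $(e_j)$ be the dual basis, viewed as invariant vector fields on $T$. For mutable $k$ we have $e_k=\operatorname{ord}_{E_k}$.

Suppose $\iota_{e_k}\omega\ne0$ for every mutable $k$. Write uniquely
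$$\iota_{e_k}\omega=\delta_k\,\partial\hat y_k,\qquad\delta_k>0,\qquad \hat y_k=\prod_jx_j^{b_{jk}}\ \text{ primitive in }\Lambda.$$
Since $\delta_kb_{jk}=\omega(e_k,e_j)$, this defines a skew-symmetrizable seed $\Sigma$. Other choices of the $x_j$ only rescale cluster variables by frozen monomials.

We call the chart a **cluster chart** if $\Sigma$ is defined and $\mathcal A(\Sigma)=\mathcal U(\Sigma)=\mathbb C[Z]$. This property is unchanged when $\omega$ is negated.

**Lemma 5.** *Given a cluster chart, the cluster of $\mu_k\Sigma$ generates the lattice of a cluster chart whose seed is $\mu_k\Sigma$.*

*Proof.* By the Laurent phenomenon, the nonvanishing locus of the new cluster is a torus. Mutation preserves the gcd of each column of $(b_{jk})$, so the columns remain primitive.

A Laurent monomial in a cluster that lies in $\mathcal U$ has nonnegative mutable exponents, as one sees in the neighbouring clusters. So the new mutable variables are irreducible and pairwise non-associate (cf. [GLS2]). They are therefore equations of the new boundary divisors.

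The field automorphism $\mu(\lambda)=\lambda(1+\hat y_k)^{-e_k(\lambda)}$ sends $\omega$ to $\omega-\partial(1+\hat y_k)\wedge\iota_{e_k}\omega=\omega$. The new cluster is the image under $\mu$ of the basis
$$x_k^{-1}\prod_jx_j^{(-b_{jk})^+},\qquad x_j\quad(j\ne k).$$
Its dual basis is $-e_k$ and $e_j+(-b_{jk})^+e_k$. Contract $\omega$ with these vectors, use $\delta_k(-b_{jk})^+=\delta_jb_{kj}^+$, and apply $\mu$. The result is the formulas (K1). ∎

The mutated lattice $\mu(\Lambda)$ depends only on $\Lambda$, $e_k$ and $\hat y_k$.

**Lemma 6.** *Let $\pi,\pi'$ be adjacent, and let $(T_\pi,\Lambda)$ be a cluster chart of $X$. Then $T_{\pi'}$ underlies this chart or one of its mutations. If the paths are triangular and $\Lambda=\Lambda_\pi$, the resulting lattice is $\Lambda_{\pi'}$.*

*Proof.* Only case (2) of Lemma 4 needs an argument. The element $\eta$ is prime in $\mathbb C[O]$, so exactly one boundary divisor $E_k$ meets $O$. Since $O$ is affine, $\mathbb C[O]=\mathbb C[X][x_j^{-1}:j\ne k]$. The span of its units is $S=\mathbb C[x_j^{\pm1}:j\ne k]$. We get
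$$S[x_k,x_k']\subset\mathbb C[O]\subset S[x_k^{\pm1}]\cap S[x_k'^{\pm1}]=S[x_k,x'_k].$$
Now $\eta/x_k\in S^\times$. The part of $\mathbb C[O]$ of degree $-1$ in $x_k$ is therefore $S\xi=Sx_k'$. Hence $\xi/x'_k\in S^\times$, which proves the first claim.

In the triangular case, $\eta/x_k\in\Lambda$. Both $\xi\eta=D+\kappa$ and $x_kx_k'$ are sums of two elements of $\Lambda$. Comparing coefficients gives $\xi/x_k'\in\Lambda$, which proves the second claim. ∎

**Lemma 7.**

(a) *Let $T\subset O\subset Z$, with $T$ a chart and $O$ affine open. Suppose the seed $\Sigma$ of $(Z,T)$ is defined and $T$ is a cluster chart of $O$. Let $f$ be the product of the $x_k$ with $E_k\cap O=\emptyset$. Then $\mathcal A(\Sigma)[1/f]=\mathcal U(\Sigma)[1/f]=\mathbb C[O]$.*

(b) *Let $Z=Z'\times Z''$ and $\omega=\omega'+\omega''+\omega_0$, where $\omega_0$ is an integer combination of forms $\partial f\wedge\partial f'$ with $f,f'$ units on $Z$. Then a product of cluster charts is a cluster chart, and its mutations are those of the factors.*

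*Proof.* (a) The seed of $(O,T)$ is the freezing of $\Sigma$ at the factors of $f$. Apply (K2).

(b) We have $\iota_{e_k}\omega_0=0$ for mutable $k$. So the seed is the disjoint union of the two seeds, and $\mathcal A$ and $\mathcal U$ are the corresponding tensor products. ∎

### 4.2. Existence

**Proposition 8.** *The charts $(T_\pi,\Lambda_\pi)$ of triangular paths are mutation-equivalent cluster charts. The cluster algebra is locally acyclic.*

*Proof.* By Lemma 6 it suffices to treat one triangular path. We induct on $d$. For $d=0$, $X$ is a point.

Let $d>0$. Using the appending isomorphism, delete final letters until the last letter $i$ satisfies $vs_i>v$. Then append $i$ and reverse. It now suffices to treat the prefix chart $T$ of a $d$-dimensional variety $Y=X(ii\gamma,v')$.

Put $D=z_1z_2-1$ and
$$Y_1=\{M_{0,1}\in G_0\}=\{z_1\ne0\},\qquad Y_2=\{M_{0,2}\in G_0\}=\{D\ne0\}.$$
These open sets cover $Y$. On $Y_k$, split $z=(z',z'')$ after position $k$. The map $z\mapsto(z',[M_{0,k}]_+\cdot z'')$ gives isomorphisms
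$$Y_1\cong X(i,1)\times X(i\gamma,v'),\qquad Y_2\cong X(ii,1)\times X(\gamma,v').$$

From position $k$ on, the invariant $n$ of a prefix is $[M_{0,k}]_0$ times the corresponding invariant for the second factor. So if $Y_k\ne\emptyset$, then $T$ is the product of the two prefix charts. The cross terms of $\omega$ sum to the wedge pairing of $v'\theta''$ with $\theta'$, where $\theta',\theta''$ belong to the final vertices of the two factors. These are logarithmic derivatives of regular maps to $H$, so Lemma 7(b) applies.

Now $X(i,1)=\mathbb C^*$. On $X(ii,1)=\{D\ne0\}$ we have $\omega=2d_i\,\partial D\wedge\partial z_1$. Its prefix chart is a cluster chart, with mutable variable $z_1$, exchange ratio $1/D$, and exchange relation $z_1z_2=1+D$.

By induction, $T$ is a cluster chart of each nonempty $Y_k$. If one of them is empty, we are done.

Otherwise, every boundary divisor meets $Y_1$ or $Y_2$, so the seed $\Sigma$ of $(Y,T)$ is defined. The zero locus of $z_1$ lies in $Y_2$. Hence $z_1$ is prime on $Y$, and we may take it as a mutable variable, with exchange ratio $1/D$.

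The element $D\in\Lambda$ is regular, so its mutable exponents are nonnegative. The mutation of $z_1$ is therefore $(1+D)/z_1=z_2$, up to a frozen monomial. Thus $z_1,z_2,D\in\mathcal A(\Sigma)$.

Let $R$ be any of $\mathcal A(\Sigma)$, $\mathcal U(\Sigma)$, $\mathbb C[Y]$. Since $z_1z_2-D=1$ in $R$, Lemma 7(a) gives
$$R=R[1/z_1]\cap R[1/D]=\mathbb C[Y_1]\cap\mathbb C[Y_2].$$
So the three rings coincide. Finally, $Y_1$ and $Y_2$ are cluster localizations, locally acyclic by induction, and they cover $Y$. ∎

Let $\mathcal C$ be this mutation class of charts. Exchange relations preserve positivity. By §3.3, $X_{>0}$ is therefore the positive part of every chart in $\mathcal C$. This proves (C), except for full rank, which is Lemma 12.

### 4.3. Braid moves

Suppose two words differ by a braid move in positions $a+1,\dots,b$. Identify their varieties by keeping $M_{a,b}$ and the other coordinates fixed.

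**Proposition 9.** *This identification preserves $\omega$ and $\mathcal C$.*

*Proof.* First let the words be the two reduced words $\beta_1,\beta_2$ of the longest element $w_{ij}$ of a finite rank-two parabolic subgroup. Let $\gamma$ be a reduced word of $v^{-1}w_{ij}$. Appending identifies $X(\beta_s,v)$ with $X(\beta_s\gamma,w_{ij})$ for $s=1,2$, compatibly with the braid move.

In the suffix path of $\beta_s\gamma$, all steps belonging to $\beta_s$ are forced to be up. So for both $s$, the suffix chart and $\omega$ are pulled back from $X(\gamma,1)$. Proposition 8 finishes this case.

In general, take triangular paths that begin with $M_{a,a},\dots,M_{a,b}$ and then continue identically. Let $c$ be the generic type of $M_{a,b}$. Let $O$ be the open set where this vertex and all later ones have generic types.

There are no down steps, so $O$ is the product of $X(\beta_s,c)$ and the torus of later parameters. The later steps contribute the same form for both words, and it is built from units on $O$. By Lemma 7(b), the mutations found in the first case relate the two charts in $O$. These are also mutations in $X$, since $\Lambda$, $e_k$ and $\hat y_k$ are the same for $O$ and for $X$. ∎

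## 5. The twist and the Chamber Ansatz

### 5.1. Proof of (A)

For $z\in X$ there is a unique factorization
$$M(z)=L\,\bar v\,h\,u,\qquad L\in U^-,\quad h\in H,\quad u\in U^+\cap v^{-1}U^+v.\tag{6}$$
It is regular in $z$, and $L=[M\bar v^{-1}]_-$. Since $B_i(z)^*=\bar s_iu_i^+(z)$, the rule (3) shows that (1) defines a regular map $\tau:X\to\mathbb C^m$.

From $L^TM^*=\bar vh^{-1}u^*$ we obtain the basic identity
$$\bar v^{-1}M_{0,k}(\tau z)\in h^{-1}u^*\,M_{k,m}(z)^T\,U^+.\tag{7}$$
As $u^*\in U^-\cap v^{-1}U^-v$, the case $k=m$ shows that $\tau z\in X$.

To invert $\tau$ we use a version of the chiral map of [GL]. For $z\in X$ put $y=y(z)=[\bar v^{-1}M(z)]_-$, which lies in $U^-\cap v^{-1}U^-v$. Define $\rho(z)\in\mathbb C^m$ by
$$(\bar vy)^{-1}M_{0,k}(z)B^+=M_{k,m}(\rho z)^TB^+\qquad(0\le k\le m).$$
Read from $k=m$ to $k=0$, the left side is a gallery starting at $B^+$. So $\rho$ is well defined, and it is regular by (3).

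The case $k=0$ gives $M(\rho z)\in B^-\bar vy^*$. Hence $\rho z\in X$, and its factor $u$ in (6) is $y^*$. Conversely, for $z^\circ\in X$, the gallery $\bar v\,u(z^\circ)^*M_{k,m}(z^\circ)^TB^+$ starts at $B^+$ and ends at $\bar v\,u(z^\circ)^*B^+$. This gives a regular inverse, so $\rho$ is an automorphism of $X$.

Put $q_k=w_k^{-1}w(h)$ and $z^\circ=w(h)\cdot z$. By (3), $M_{k,m}(z^\circ)=q_kM_{k,m}(z)h^{-1}$. Comparing with (7) gives
$$y(\tau z)=h^{-1}u^*h,\qquad\rho(\tau z)=z^\circ.\tag{8}$$
For $a\in H$ we have $h(a\cdot z)=v^{-1}(a)\,h(z)\,w^{-1}(a)^{-1}$. So $z\mapsto z^\circ$ has the regular inverse $z^\circ\mapsto v(h(z^\circ))^{-1}\cdot z^\circ$. Hence $\tau$ is an automorphism.

Now let $G$ be finite-dimensional and $\beta$ reduced. Translate [GL] by the automorphism that exchanges $u_i^\pm(t)$ and inverts $H$. Their twist then has three steps:

1. Represent the point by $g\in U^-\bar v$.
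2. Form $\bar v[g^T\bar w]_-$.
3. Move this element into $U^-\bar v\cap\bar vU^-$ by left multiplication by $B^+$, and project to $G/B^+$.

Take $g=L\bar v$. Since $M\in\bar wU^-$, we have $M^*\in\bar wU^+$. Thus
$$g^T\bar w=\bar v^{-1}L^T\bar w\in\bar v^{-1}M(\tau z)U^+.$$
The second step gives $\bar v\,y(\tau z)$, which already lies in $U^-\bar v\cap\bar vU^-$. Its image is $M(\tau z)B^+$. This proves (A).

Formula (1) commutes with braid moves, because a gallery of reduced type is determined by its ends. With Proposition 9, this proves (E).

### 5.2. The Chamber Ansatz

Define regular functions on $X$, the **chamber minors**, by
$$f_{k,j}(z)=\Delta_j\big(\bar v_k^{-1}\bar v\;y(z)^*\,M_{k,m}(\rho z)^{-1}\big).$$
For reduced $\beta$ they equal $\Delta_j(\bar v_k^{-1}\bar v\,y^*\,\bar w^{-1}\bar w_k)$. In finite type these are the minors used in [GL] for the right twist.

By (8), the argument of $\Delta_j$ in $f_{k,j}(\tau z)$ is
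$$\bar v_k^{-1}\bar v\,hu\,M_{k,m}(z)^{-1}q_k^{-1}=\bar v_k^{-1}L^{-1}M_{0,k}(z)q_k^{-1}.$$
Hence, for $z\in T_{\rm pre}$,
$$f_{k,j}(\tau z)=\varpi_j(h_kq_k^{-1}).\tag{9}$$
This is a Laurent monomial in the Marsh–Rietsch parameters.

Let step $k$ be flat and put $i=i_k$. Since $q_{k-1}=s_i(q_k)$, the right side of (5) is unchanged when each $h_a$ is replaced by $h_aq_a^{-1}$. Therefore
$$p_k(z)=\frac{\prod_{j\ne i}f_{k,j}(\tau z)^{-\langle\alpha_i,\alpha_j^\vee\rangle}}{f_{k-1,i}(\tau z)\,f_{k,i}(\tau z)}.\tag{10}$$

## 6. Positivity and the Donaldson–Thomas property

Let $c_k$ be the generic type of $M_{k,m}$. Let $K$ be the set of $k$ for which the suffix step $M_{k,m}\to M_{k-1,m}$ is flat. For $k\in K$, denote its parameter by $t_k$ and put $\gamma_k=c_k^{-1}\alpha_{i_k}^\vee$.

By (7), $n(P_{l,k}(\tau z))=h^{-1}n(M_{k,m}(z))^T$. So $P_{l,k}$ has generic type $c_k^{-1}$, and the chiral parameters $t'_k$ are also indexed by $K$. Moreover,
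$$\tau(T_{\rm suf})=T_{\rm ch},\qquad\tau^*t'_k=t_k^{-1}.\tag{11}$$
Computing $\omega$ along the two paths gives
$$\omega=\sum_{a>b}(\gamma_a,\gamma_b)\,\partial t_a\wedge\partial t_b=\sum_{a>b}(\gamma_a,\gamma_b)\,\partial t'_a\wedge\partial t'_b.\tag{12}$$
Thus $\tau^*\omega=\omega$, and $(T_{\rm ch},\Lambda_{\rm ch})$ is a cluster chart.

We must show that this chart belongs to $\mathcal C$. Lemma 6 controls its open set, but not the scalars in its lattice. We determine them by leading terms.

Order the monomials in the $t_k$ lexicographically: a monomial is greater than $1$ if its first nonzero exponent is positive. Let $\operatorname{lt}$ denote the greatest term of a polynomial, including its coefficient. Extend it multiplicatively to $\mathbb C(X)^\times$.

**Lemma 10.** *$\operatorname{lt}(t'_k)=t_k$ for all $k\in K$.*

*Proof.* Induct on $m$. Write $\beta=i\beta'$ and $z=(z_1,z')$.

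Suppose $s_iv<v$. Then $z\mapsto z'$ identifies $X$ with $X(\beta',s_iv)$ and preserves the suffix parameters. It also preserves the chiral parameters, because
$$\bar v^{-1}B_i(z_1)=\overline{s_iv}^{\,-1}u_i^-(-z_1)\in U^-\,\overline{s_iv}^{\,-1}.$$

Suppose $s_iv>v$. Then $1\in K$, and $(t_1,z')$ identifies $T_{\rm suf}$ with $\mathbb C^*\times T_{\rm suf}(\beta',v)$. The difference $t_1-z_1$ is a function of $z'$, and $t_1'=z_1$. So $\operatorname{lt}(t_1')=t_1$.

For $k\ge1$ put $Q_k=\bar v^{-1}u_i^+(-1/z_1)M_{1,k}(z)$. By (4), $P_{l,k}=bQ_k$ with $b\in B^-$ independent of $k$. For $k\in K$ with $k>1$, and $c=c_k^{-1}$, we therefore have
$$t'_k=\Delta_{i_k}(\bar c^{-1}Q_k)\big/\Delta_{i_k}(\bar c^{-1}Q_{k-1}).$$
Numerator and denominator are regular in $(1/z_1,z')$. At $1/z_1=0$ they become the corresponding minors for $X(\beta',v)$. These are generically nonzero, since $X(\beta',v)$ has the same generic suffix types.

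So, as $t_1\to\infty$, $t'_k$ tends to the corresponding chiral parameter of $X(\beta',v)$. The induction hypothesis finishes the proof. ∎

**Lemma 11.** *Let $E$ be a boundary divisor of $T_{\rm suf}$, and put $\nu_a=\operatorname{ord}_Et_a$. Then $\sum_a\nu_a\gamma_a=0$, and the first nonzero $\nu_a$ is negative.*

*Proof.* The map $h:X\to H$ is regular, and $h^{-1}dh=\sum\gamma_a\,\partial t_a$. Taking the residue along $E$ gives the first claim.

Let $k\geq1$ be minimal such that $M_{k,m}$ has non-generic type at the general point of $E$. Work on the open set where $M_{0,m},\dots,M_{k-1,m}$ have generic types. It meets $E$, and the $t_a$ with $a<k$ are units on it.

Step $k$ is flat, since an up step would force the type of $M_{k,m}$. Write $i=i_k$, $M_{k-1,m}=u_-nu_+$ with regular factors, and $f=\psi_i(u_-)$. Since $B_i(z)^{-1}=u_i^-(z)\bar s_i^{-1}$,
$$M_{k,m}\in U^-\,\bar s_i^{-1}u_i^-(f)\,n\,U^+.$$
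If $f\ne0$, then $\bar s_i^{-1}u_i^-(f)=u_i^-(-1/f)\alpha_i^\vee(f)u_i^+(1/f)$. In that case $M_{k,m}$ has its generic type and $t_k=1/f$. So the regular function $f$ vanishes on $E$, and $\nu_k<0$. ∎

**Lemma 12.** *The suffix and chiral seeds have full rank. Every exchange ratio $\hat y$ of the chiral seed satisfies $\operatorname{lt}(\hat y)<1$.*

*Proof.* Let $\nu\in\mathbb Q^K$ be nonzero with $\sum\nu_a\gamma_a=0$, and let $\nu_k$ be its first nonzero entry. By (12), the coefficient of $\partial t_b$ in $\iota_\nu\omega$ is
$$\Big(\gamma_b,\ \sum_{a>b}\nu_a\gamma_a-\sum_{a<b}\nu_a\gamma_a\Big).$$
This is $0$ for $b<k$, and it is $-2d_{i_k}\nu_k$ for $b=k$.

By Lemma 11, contraction with $\omega$ is therefore injective on the span of the vectors $\operatorname{ord}_E$. These vectors are linearly independent, so the suffix seed has full rank. Also, each of its exchange ratios is greater than $1$. Now apply (11) and Lemma 10. ∎

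**Proposition 13.** *The chart $(T_{\rm ch},\Lambda_{\rm ch})$ belongs to $\mathcal C$.*

*Proof.* Move from the chiral path through rectangular paths to the prefix path, and then through triangular paths to the suffix path. By Lemma 6, the chiral chart is mutation equivalent to a chart $(T_{\rm suf},\Lambda)$ for some lattice $\Lambda$.

Expand any cluster variable of this mutation class as $x^gF(\hat y)$ in the chiral seed, using (K3). By Lemmas 12 and 10, its leading term is $\operatorname{lt}(x^g)\in\Lambda_{\rm suf}$. Hence $\operatorname{lt}(\lambda)\in\Lambda_{\rm suf}$ for every $\lambda\in\Lambda$.

Each such $\lambda$ is a unit on $T_{\rm suf}$, so it equals its own leading term. Thus $\Lambda\subset\Lambda_{\rm suf}$. Both are bases of $\mathbb C[T_{\rm suf}]$, so they are equal. ∎

**Proof of (B) and (D).** The automorphism $\tau$ preserves $\omega$, so it commutes with the formation of seeds and with mutation. By (11) and Proposition 13, it takes one chart of $\mathcal C$ to another. It therefore permutes $\mathcal C$.

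Consequently $\tau^*$ takes clusters to clusters up to frozen monomials, and exchange ratios to exchange ratios. This is the definition of a quasi-cluster automorphism [Fr]. It also follows that $\tau(X_{>0})=X_{>0}$, which together with (10) proves (B).

We first prove (2) for the chiral seed. By (11) and Lemma 10, the cluster monomial $\tau^*x_j$ has leading term $\operatorname{lt}(x_j^{-1})$. If it is written as $x^gF(\hat y)$, its leading term is $\operatorname{lt}(x^g)$. Since $\operatorname{lt}$ is injective on $\Lambda_{\rm ch}$, we get $x^g=x_j^{-1}$. For frozen $j$, $\tau^*x_j$ is a unit, so $F=1$.

Now suppose (2) holds in some seed, and mutate at $k$. Write $x_kx_k'=m_++m_-$ with $m_+/m_-=\hat y_k$. Then
$$\tau^*(m_++m_-)=m_+^{-1}\big(F(\hat y)+\hat y_kF'(\hat y)\big),\qquad F(0)=F'(0)=1.$$
So in the old seed, the cluster monomial $\tau^*x_k'$ has $x^g=x_k/m_+$. That is, $g_k=1$ and $g_j=-b_{jk}^+$ for $j\neq k$.

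By (K3), in the new seed it has $g'_k=-1$ and all other entries zero. For $j\ne k$, the $g$-vector of $\tau^*x_j$ has $k$-th entry zero, so it is unchanged. Hence (2) holds in every seed.

Formula (2) says that the $g$-matrix of $\tau^*\Sigma$ relative to $\Sigma$ is $-\mathrm{Id}$. By tropical duality [NZ], so is the $c$-matrix. A mutation sequence from $\Sigma$ to $\tau^*\Sigma$ is therefore reddening, and $\tau$ is the cluster DT transformation. ∎
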